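\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\dF}{\mathsf{F}}
\newcommand{\dB}{\mathsf{B}}
\newcommand{\MLC}{\mathbf{MLC}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\tset}[1]{[\![ #1 ]\!]}
\newcommand{\at}{\mathsf{at}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\wt}{\mathsf{wt}}
\def\labelitemi{--}

\title{A short completeness proof for flat modal fixpoint logics with converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Enqvist's theorem that the Kozen-Park axioms are complete for every extension of basic tense logic by disjunctive fixpoint connectives. The induction rule is used to rank the subformulas of a fixpoint connective relative to an atom. A model for a consistent formula is then defined in one pass, as a tree whose nodes carry an atom and a queue, and it is verified by a minimal counterexample argument. No networks, amalgamation or repair of defects are needed, and unguarded connectives require no separate treatment.
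\end{abstract}

\section{Introduction}

A least fixpoint is a pre-fixpoint that lies below all other pre-fixpoints, and the usual way to axiomatize a modal fixpoint logic is to say just this, with one axiom and one induction rule. For the modal $\mu$-calculus such a system was proposed by Kozen \cite{Kozen} and shown complete by Walukiewicz \cite{Wal}. Fragments do not automatically inherit this result, since a derivation may pass through formulas outside the fragment. Santocanale and Venema \cite{SV} took up the problem for \emph{flat} fixpoint logics, which add to modal logic a chosen set of connectives, each defined as the least fixpoint of a fixpoint-free formula. They obtained completeness for untied, or \emph{disjunctive}, connectives by algebraic means, and Schr\"oder and Venema \cite{SchV} gave a coalgebraic treatment.

With a converse modality the finite model property is lost, and Enqvist \cite{Enq} showed that the algebraic argument breaks down as well. He proved that completeness for disjunctive connectives nevertheless survives. Cyclic proof systems for the two-way $\mu$-calculus and its alternation-free fragment have appeared since \cite{AELMV,RV,KV}, but these are different calculi, and Tamura's recent theorem on Kozen's axioms for the hybrid $\mu$-calculus \cite{Tam} does not cover converse. We know of no proof of Enqvist's theorem other than the original one.

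That proof, in Sections 3--6 of \cite{Enq}, obtains a model as the limit of a chain of finite networks. To fulfil a fixpoint formula, one pushes it through the network built so far, attaches finite trees at the boundary and amalgamates the results, maintaining several structural invariants along the way. This works for guarded connectives. The general case is then derived by a translation and an algebraic conservativity argument.

Here we define the model directly. Each node carries a queue of \emph{tasks}, which are pieces of fixpoint formulas that ought to be true there. The children of a node are chosen so as to lower the rank of the first task in its queue, while the other tasks are merely handed on, and new tasks join at the back. Because the connectives are disjunctive, a task has at most one heir in each child, so no task is ever pushed backwards. If some task were false, we could follow it down the tree forever, and at each step either its position or the rank of the first task would drop. The converse modality is dealt with by starting from a false task of least depth.

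The ingredients have precedents. Applying the induction rule to a disjunction of atoms goes back to the completeness proofs for $\mathtt{PDL}$ \cite{KP} and $\mathtt{CTL}$ \cite{EH}, and it is also how the rule is used in \cite{Enq}. Our tasks are essentially the deferrals of \cite{HSE,Enq}, and like \cite{Enq} we use several copies of a successor to keep them apart. Serving eventualities in order of priority is an idea found in \cite{Kozen,LS}, and lists of traces ordered by age are used for limit-deterministic automata and the weakly aconjunctive $\mu$-calculus in \cite{EKRS,HSD}. The nearest relative of our tree is the tableau of Ghilardi and van Gool for fair $\mathtt{CTL}$ \cite{GvG}, which also exchanges an ultrafilter for another of the same finite type in order to serve an eventuality. Their argument needs relativized fixpoints, which a flat language need not contain, and ranks take their place here. What we add is a combination of these ideas that makes the network machinery unnecessary.

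The proof uses nothing beyond Lindenbaum's lemma and the Knaster-Tarski theorem.

\section{Flat fixpoint logics with converse}

\subsection{Syntax and semantics}

We work in the setting of \cite{Enq}. The letter $d$ ranges over the two \emph{directions} $\dF$ (forward) and $\dB$ (backward), and $\bar d$ is the direction opposite to $d$. \emph{Basic formulas} are built from variables with $\bot,\neg,\vee,\Diamond^\dF,\Diamond^\dB$. The other boolean connectives are the usual abbreviations, $\Box^d$ stands for $\neg\Diamond^d\neg$, and for a finite set $T$ of formulas we put
$$\nabla^d T := \bigwedge_{t\in T}\Diamond^d t\;\wedge\;\Box^d\bigvee_{t\in T}t .$$

\begin{defi}
A \emph{fixpoint connective} is a basic formula $\chi(x,\vec q)$ in which $x$ occurs only positively. It is \emph{disjunctive} if, for one direction $d$, it is generated by the grammar
$$t := \bot\mid\top\mid x\mid\gamma\wedge t\mid t\vee t\mid\nabla^d\{t_1,\dots,t_m\}\qquad(m\geq 0),$$
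where the \emph{side formula} $\gamma(\vec q)$ is any basic formula without $x$. We fix such a $d$, called the direction of $\chi$, and a parse of $\chi$ in this grammar.
\end{defi}

Side formulas may contain both modalities, and $x$ may occur outside the scope of all modalities. The language given by a set $\Gamma$ of fixpoint connectives has, besides the basic operations, an operation $\vec\theta\mapsto\sharp_\chi\vec\theta$ for each $\chi(x,\vec q)\in\Gamma$, with one argument for each variable in $\vec q$. The proper subformulas of $\sharp_\chi\vec\theta$ are the subformulas of its arguments.

Let $\M=(W,R,V)$ be a Kripke model. We call $v$ an \emph{$\dF$-neighbour} of $u$ if $uRv$, and a \emph{$\dB$-neighbour} of $u$ if $vRu$. Truth sets $\tset{\alpha}\subseteq W$ are defined as usual, with $\Diamond^d\alpha$ true at $u$ iff $\alpha$ is true at some $d$-neighbour of $u$. Every basic formula $\psi$ thus defines an operation $\psi_\M$ on subsets of $W$, and
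$$\tset{\sharp_\chi\vec\theta}\ \text{ is the least $Z\subseteq W$ such that }\ \chi_\M(Z,\tset{\vec\theta})\subseteq Z .$$

\subsection{Axiom systems}

The axioms of $\MLC_\Gamma$ are the propositional tautologies and, for both directions $d$ and all $\chi\in\Gamma$, the formulas
$$\neg\Diamond^d\bot,\qquad \Diamond^d(\alpha\vee\beta)\leftrightarrow(\Diamond^d\alpha\vee\Diamond^d\beta),\qquad \alpha\to\Box^d\Diamond^{\bar d}\alpha,$$
together with the \emph{pre-fixpoint axiom} $\chi(\sharp_\chi\vec\theta,\vec\theta)\to\sharp_\chi\vec\theta$. The rules are modus ponens, replacement of provable equivalents, and the \emph{induction rule}:
$$\frac{\chi(\alpha,\vec\theta)\to\alpha}{\sharp_\chi\vec\theta\to\alpha}$$
Our goal is the following statement. It is Theorem 2 of \cite{Enq}, and Theorem 1 of that paper is its guarded case.

\begin{theo}[Enqvist]
\label{t:main}
If every connective in $\Gamma$ is disjunctive, then $\MLC_\Gamma$ proves all formulas of its language that are valid in Kripke models.
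\end{theo}

Fix such a set $\Gamma$, and write $\alpha\vdash\beta$ if $\alpha\to\beta$ is provable. Additivity and replacement make $\Diamond^d$ monotone with respect to $\vdash$, and hence also $\Box^d$ and $\nabla^d$. So $\alpha\vdash\beta$ implies $t(\alpha,\vec\theta)\vdash t(\beta,\vec\theta)$ for every disjunctive $t$. We refer to this as \emph{monotonicity}.

The letters $\Phi,\Psi$ always denote maximal consistent sets. By Lindenbaum's lemma, $\alpha\vdash\beta$ iff every $\Phi$ containing $\alpha$ contains $\beta$. We call $\Psi$ a \emph{$d$-neighbour} of $\Phi$ if $\Diamond^d\alpha\in\Phi$ for all $\alpha\in\Psi$, and recall three textbook facts \cite{BRV}.

\begin{prop}
\label{p:canon}
\leavevmode
\begin{enumerate}
\item If $\Psi$ is a $d$-neighbour of $\Phi$, then $\Phi$ is a $\bar d$-neighbour of $\Psi$.
\item If $\Diamond^d\alpha\in\Phi$, then some $d$-neighbour of $\Phi$ contains $\alpha$.
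\item If $\nabla^dT\in\Phi$, then each member of $T$ belongs to some $d$-neighbour of $\Phi$, and each $d$-neighbour of $\Phi$ contains some member of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), if $\alpha\in\Phi$ then $\neg\Diamond^d\neg\Diamond^{\bar d}\alpha\in\Phi$, so $\neg\Diamond^{\bar d}\alpha\notin\Psi$. For (2), it suffices to show that $\{\alpha\}\cup\{\neg\beta\mid\Diamond^d\beta\notin\Phi\}$ is consistent. Otherwise $\alpha\vdash\bigvee_j\beta_j$ for finitely many $\beta_j$ with $\Diamond^d\beta_j\notin\Phi$, and then $\Diamond^d\alpha\vdash\bigvee_j\Diamond^d\beta_j$, contradicting $\Diamond^d\alpha\in\Phi$. The first half of (3) follows from (2), and the second from $\Diamond^d\neg\bigvee T\notin\Phi$.
\end{proof}

\section{Using the induction rule to rank tasks}
\label{s:ranks}

\subsection{Atoms and tasks}

Fix a consistent formula $\varphi$, for which we have to find a model. An \emph{eventuality} is a subformula of $\varphi$ of the form $e=\sharp_\chi\vec\theta$. Let $\Sigma$ be the finite set of all subformulas of $\varphi$ and of the unfoldings $\chi(e,\vec\theta)$ of its eventualities. An \emph{atom} is a set of the form $\at(\Phi):=\Phi\cap\Sigma$.

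\begin{defi}
The \emph{tasks} of an eventuality $e=\sharp_\chi\vec\theta$ are $x$ and the disjunctive formulas $t$ in the parse of $\chi$, including $\chi$ itself. Tasks of different eventualities are regarded as distinct. For a task $t$ of $e$ we put $t[\infty]:=t(e,\vec\theta)$, which is a member of $\Sigma$. We call $t$ \emph{active} at an atom $A$ if $t[\infty]\in A$.
\end{defi}

For each eventuality $e=\sharp_\chi\vec\theta$ we iterate $\chi$ from $\bot$, rounding up to a set of atoms at every stage. That is, we define sets of atoms $S_k$ and formulas $\delta_k$ by
$$S_0=\emptyset,\qquad S_{k+1}=\{\at(\Phi)\mid\chi(\delta_k,\vec\theta)\in\Phi\},$$
$$\delta_k=\bigvee_{A\in S_k}\Big(\bigwedge_{\alpha\in A}\alpha\wedge\bigwedge_{\alpha\in\Sigma\setminus A}\neg\alpha\Big).$$
Thus $\delta_k\in\Phi$ iff $\at(\Phi)\in S_k$. For a task $t$ of $e$ and $k<\omega$ we put $t[k]:=t(\delta_k,\vec\theta)$. The next proof contains our only use of the induction rule.

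\begin{prop}
\label{p:approx}
For every task $t$ and every $\Phi$, we have $t[\infty]\in\Phi$ iff $t[k]\in\Phi$ for some $k<\omega$.
\end{prop}

\begin{proof}
Let $t$ be a task of $e=\sharp_\chi\vec\theta$. We first check that $S_k\subseteq S_{k+1}$ and $\delta_k\vdash e$ for all $k$. This is trivial for $k=0$. If it holds for $k$, then monotonicity and the pre-fixpoint axiom give $\chi[k]\vdash\chi[k+1]$ and $\chi[k]\vdash\chi[\infty]\vdash e$. Hence $S_{k+1}\subseteq S_{k+2}$, and every atom in $S_{k+1}$ contains $e$, so that $\delta_{k+1}\vdash e$.

There are finitely many atoms, so $S_{N+1}=S_N$ for some $N$. Every $\Phi$ containing $\chi(\delta_N,\vec\theta)$ then has its atom in $S_N$, which means that $\chi(\delta_N,\vec\theta)\vdash\delta_N$. The induction rule yields $e\vdash\delta_N$. By monotonicity, $t[k]\vdash t[\infty]\vdash t[N]$ for all $k$.
\end{proof}

\subsection{Ranks}

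Tuples of natural numbers are ordered lexicographically, and $|t|$ is the length of the formula $t$.

\begin{defi}
Let $t$ be active at $A$. Its \emph{rank} is $\rk(A,t):=(k,|t|)$, where $k$ is the least number such that $t[k]\in\Phi$ for some $\Phi$ with $\at(\Phi)=A$. Any such $\Phi$ is said to \emph{realize} this rank.
\end{defi}

Proposition \ref{p:approx} shows that the rank exists, and that
\begin{equation}
\label{e:rank}
\text{if $t[k]\in\Phi$, then $t$ is active at $\at(\Phi)$ and $\rk(\at(\Phi),t)\leq(k,|t|)$.}
\end{equation}

\begin{defi}
For an atom $A$, the \emph{$A$-steps} between tasks of $\sharp_\chi\vec\theta$ are
$$x\leadsto\chi,\qquad s\vee s'\leadsto s,\qquad s\vee s'\leadsto s',\qquad \gamma\wedge s\leadsto s\ \text{ if }\gamma(\vec\theta)\in A .$$
A task is \emph{reduced} if it is $\top$ or has the form $\nabla^dT$.
\end{defi}

\begin{prop}
\label{p:reduce}
From a task $t$ active at $A$, zero or more $A$-steps lead to a reduced task $r$ that is active at $A$ and has $\rk(A,r)\leq\rk(A,t)$.
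\end{prop}

\begin{proof}
Ranks are well ordered, so it suffices to show that if $t$ is not reduced, then one $A$-step leads to an active task of smaller rank. Let $\Phi$ realize $\rk(A,t)=(k,|t|)$. Since $t[k]\in\Phi$, we have $t\neq\bot$. If $t=s\vee s'$, then $s[k]$ or $s'[k]$ is in $\Phi$. If $t=\gamma\wedge s$, then $\gamma(\vec\theta)\in A$ and $s[k]\in\Phi$. If $t=x$, then $A\in S_k$, so $k>0$ and $\chi[k-1]\in\Psi$ for some $\Psi$ with $\at(\Psi)=A$. In each case \eqref{e:rank} gives what we need.
\end{proof}

\section{Construction of a model}

\subsection{The tree}
\label{s:tree}

A \emph{queue} for an atom $A$ is a finite sequence of tasks active at $A$, in which every task active at $A$ occurs at least once. We define a tree in which each node $u$ is labelled by an atom $A_u$ and a queue for $A_u$, and each child of a node is either an $\dF$-child or a $\dB$-child, but not both.

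\begin{defi}
\label{d:tree}
The root is labelled by an atom containing $\varphi$ and any queue for it. The children of a node $u$ with queue $(t_1,\dots,t_n)$ are obtained as follows.
\begin{enumerate}
\item Using Proposition \ref{p:reduce} at $A_u$, choose a reduced task $r_i$ for each $t_i$. For each direction $d$, let $I_d$ be the set of those $i$ for which $r_i$ has the form $\nabla^dT_i$.
\item Choose $\Phi_u$ with $\at(\Phi_u)=A_u$, realizing $\rk(A_u,r_1)$ if $n>0$. Let $k_i$ be the least number with $r_i[k_i]\in\Phi_u$, which exists by Proposition \ref{p:approx}.
\item For each direction $d$, consider all ways of choosing a $d$-neighbour $\Psi$ of $\Phi_u$ and, for each $i\in I_d$, a task $s_i\in T_i$ with $s_i[k_i]\in\Psi$. Each choice yields a label. Its atom is $\at(\Psi)$, and its queue lists the $s_i$ in order of increasing $i\in I_d$, followed by all tasks active at $\at(\Psi)$ in a fixed order. Give $u$ one $d$-child for each label obtained in this way.
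\end{enumerate}
The entry $s_i$ in the queue of a child is called the \emph{heir} of position $i$.
\end{defi}

By \eqref{e:rank} the heirs are active at $\at(\Psi)$, so step 3 does produce queues. Let $\M$ be the model on the nodes of this tree in which $uRv$ iff $v$ is an $\dF$-child of $u$ or $u$ is a $\dB$-child of $v$, and $V(p)=\{u\mid p\in A_u\}$. In other words, \emph{the $d$-neighbours of $u$ are its $d$-children, together with its parent if $u$ is a $\bar d$-child.}

To position $i$ in the queue $(t_1,\dots,t_n)$ of $u$ we assign the \emph{weight}
$$\wt(u,i):=(i,\rk(A_u,t_1))\in\omega^3 .$$
Note that the rank here is that of the first entry, whatever $i$ may be.

\begin{prop}
\label{p:tree}
Let $u$ be a node, with notation as in Definition \ref{d:tree}.
\begin{enumerate}
\item For $\Diamond^d\alpha\in\Sigma$, we have $\Diamond^d\alpha\in A_u$ iff $\alpha\in A_v$ for some $d$-neighbour $v$ of $u$.
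\item If $i\in I_d$, then every $s\in T_i$ is the heir of position $i$ in some $d$-child of $u$.
\item If $i\in I_d$, and the heir of position $i$ in a $d$-child $v$ stands at position $j$, then $\wt(v,j)<\wt(u,i)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{p:canon}(3), for every $d$-neighbour $\Psi$ of $\Phi_u$ and every $i\in I_d$ there is at least one possible choice of $s_i$ in step 3. The choices for different $i$ are independent. In particular, every such $\Psi$ gives rise to a $d$-child.

(1) If $\Diamond^d\alpha\in A_u$, then some $d$-neighbour of $\Phi_u$ contains $\alpha$, and it gives rise to the required child. Conversely, let $v$ be a $d$-neighbour of $u$ with $\alpha\in A_v$. Then $A_u=\at(\Phi)$ and $A_v=\at(\Psi)$ for some $\Phi$ with a $d$-neighbour $\Psi$. This holds by construction if $v$ is a child of $u$, and by construction and Proposition \ref{p:canon}(1) if $v$ is the parent. Hence $\Diamond^d\alpha\in A_u$.

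(2) By Proposition \ref{p:canon}(3), some $d$-neighbour $\Psi$ of $\Phi_u$ contains $s[k_i]$. With this $\Psi$ we may choose $s_i=s$.

(3) We have $j=|I_d\cap\{1,\dots,i\}|\leq i$, and if $j<i$ we are done. If $j=i$ then $1\in I_d$, so the queue of $v$ begins with $s_1\in T_1$. By \eqref{e:rank} and the choice of $\Phi_u$ and $r_1$,
\[\rk(A_v,s_1)\leq(k_1,|s_1|)<(k_1,|r_1|)=\rk(A_u,r_1)\leq\rk(A_u,t_1).\qedhere\]
\end{proof}

\subsection{The truth lemma}

For $\alpha\in\Sigma$ let $L(\alpha):=\{u\mid\alpha\in A_u\}$. The set $\Sigma$ is closed under subformulas, and on it $L$ commutes with the boolean operations and, by Proposition \ref{p:tree}(1), with both diamonds. So for every basic formula $\psi$,
\begin{equation}
\label{e:hom}
L(\psi(\vec\alpha))=\psi_\M(L(\vec\alpha))\quad\text{whenever $\psi(\vec\alpha)$ and the formulas $\vec\alpha$ are in $\Sigma$.}
\end{equation}

\begin{prop}
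\label{p:truth}
In $\M$ we have $\tset{\alpha}=L(\alpha)$ for every subformula $\alpha$ of $\varphi$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. By the definition of $V$ and \eqref{e:hom}, the only case to consider is an eventuality $e=\sharp_\chi\vec\theta$, where we may assume $\tset{\vec\theta}=L(\vec\theta)$. From \eqref{e:hom} and the pre-fixpoint axiom we get
$$\chi_\M(L(e),\tset{\vec\theta})=L(\chi(e,\vec\theta))\subseteq L(e),$$
and therefore $\tset{e}\subseteq L(e)$.

Say that a task $t$ \emph{fails} at $u$ if it is active at $A_u$ but $t[\infty]$ is false at $u$. Call $u$ \emph{bad} if some task of $e$ fails there. Since $x[\infty]=e$, the inclusion $L(e)\subseteq\tset{e}$ is a consequence of the following.

\begin{claim}
There are no bad nodes.
\end{claim}

Suppose otherwise, and let $d$ be the direction of $\chi$. Call a pair $(u,i)$ a \emph{counterexample} if
\begin{itemize}
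\item[(a)] the $i$th entry in the queue of $u$ is a task of $e$ that fails at $u$, and
\item[(b)] every bad $d$-neighbour of $u$ is a $d$-child of $u$.
\end{itemize}
A bad node of least depth provides a counterexample, since its queue contains all its active tasks and it has no bad parent. Take a counterexample $(u,i)$ of least weight, and use the notation of Definition \ref{d:tree} for $u$.

If $t\leadsto t'$ is an $A_u$-step between tasks of $e$ and $t'[\infty]$ is true at $u$, then so is $t[\infty]$. This is clear for disjunctions. For $x\leadsto\chi$ it holds because $\tset{e}$ is a pre-fixpoint, and for $\gamma\wedge s\leadsto s$ because $L(\gamma(\vec\theta))=\tset{\gamma(\vec\theta)}$ by \eqref{e:hom} and the induction hypothesis. As $t_i$ fails at $u$, it follows that $r_i$ fails at $u$. So $r_i$ is not $\top$, and we must have $r_i=\nabla^dT_i$ and $i\in I_d$. There are two ways in which $r_i[\infty]$ can be false at $u$.

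\smallskip
\textbf{Case 1}: for some $s\in T_i$, the formula $s[\infty]$ is false at all $d$-neighbours of $u$. By Proposition \ref{p:tree}(2), there is a $d$-child $v$ in which $s$ is the heir of position $i$.

\textbf{Case 2}: at some $d$-neighbour $v$ of $u$, the formula $s[\infty]$ is false for all $s\in T_i$. Since $u\in L(r_i[\infty])$, equation \eqref{e:hom} applied to $\nabla^d$ shows that some $s\in T_i$ is active at $A_v$. So $v$ is bad, and by (b) it is a $d$-child of $u$.
\smallskip

In both cases we have a $d$-child $v$ of $u$ at which the heir of position $i$ fails. Let $j$ be the position of this heir. Since $v$ is a $d$-child, all its $d$-neighbours are its own $d$-children, so $(v,j)$ is a counterexample. By Proposition \ref{p:tree}(3) it has smaller weight than $(u,i)$. This contradiction proves the Claim, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
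If $\psi$ is not provable, then $\varphi=\neg\psi$ is consistent. By Proposition \ref{p:truth}, $\varphi$ is true at the root of the model constructed for it, so $\psi$ is not valid.
\end{proof}

\begin{rema}
It is noted in \cite{Enq} that the network proof also shows least fixpoints in the Lindenbaum-Tarski algebra to be \emph{constructive}: $\sharp_\chi\vec\theta$ is the join of the formulas $\alpha_0=\bot$, $\alpha_{m+1}=\chi(\alpha_m,\vec\theta)$. Our proof gives this too. Step 3 of Definition \ref{d:tree} yields finitely many labels, so each node has finitely many neighbours. Hence $\chi_\M(-,\tset{\vec\theta})$ preserves unions of increasing sequences, and $\tset{\sharp_\chi\vec\theta}=\bigcup_m\tset{\alpha_m}$. So if $\sharp_\chi\vec\theta\wedge\neg\beta$ is consistent, then some $\alpha_m\wedge\neg\beta$ is satisfiable, and $\alpha_m\nvdash\beta$ by soundness.
\end{rema}

\section{Future research}

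The proof shows exactly where its two hypotheses are used, which may help with two of the questions raised in \cite{Enq}.
\begin{itemize}
\item How far can the two directions be mixed within a connective? That $\chi$ has a single direction matters only for condition (b), and (b) is needed only in Case 2. That case cannot arise if $\top\in T_i$. So the theorem remains true if $\Gamma$ also contains connectives generated with both $\nabla^\dF$ and $\nabla^\dB$ in which every cover has $\top$ among its members: for these, omit (b) and let $d$ be the direction of $r_i$. For general mixed connectives a failing task may return to the parent node, where we have no control over its weight.
\item Can disjunctiveness be dropped? It ensures that a position has at most one heir in each child, which is the inequality $j\leq i$ in Proposition \ref{p:tree}(3). A conjunction of two tasks would have two heirs and could push later entries backwards, so a different measure of progress would be needed.
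\end{itemize}

\end{document}
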